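\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\Hd}{\mathcal H}
\newcommand{\m}{\mathfrak m}
\newcommand{\var}{\operatorname{var}}
\newcommand{\dd}{\,\mathrm d}

\begin{document}
\title[Generic points and saturated sets]{Hausdorff Measures of Generic Points and Saturated Sets in Countable Markov Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fan, Li and Ma computed the Billingsley dimension of the set of generic points of an invariant measure on the countable full shift, relative to a Gibbs measure. We extend their formula to every transitive countable Markov shift, without assuming the Gibbs property or uniform expansion, and to saturated sets with escape of mass. We also determine the Hausdorff measure at the critical exponent. In their original setting we prove a zero-infinity law for regular gauge functions, which involves a series test with no counterpart for finite alphabets. For continued fractions we obtain the Hausdorff measure for every gauge function.
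\end{abstract}
\maketitle

\section{Introduction}

Let $X\subset\N^\N$ be a topologically transitive Markov shift on the alphabet $\N$, let $T$ be the shift, and let $\M(X,T)$ be the set of invariant Borel probability measures. For $\mu\in\M(X,T)$, the set $G_\mu$ of \emph{generic points} consists of those $x$ whose orbit measures
$$\Delta_{x,n}:=\frac1n\sum_{i=0}^{n-1}\delta_{T^ix}$$
converge weakly to $\mu$. When $X=\N^\N$ and $\nu$ is the Gibbs measure of a potential with summable variations, Fan, Li and Ma \cite{FLiM} proved that the Billingsley dimension of $G_\mu$ is
\begin{equation}\label{FLM}
\dim_\nu G_\mu=\max\Big\{\alpha_\nu,\frac{h_\mu}{h(\nu|\mu)}\Big\}.
\end{equation}
Here $\alpha_\nu=\inf\{t>0:\sum_n\nu[n]^t<\infty\}$ and $h(\nu|\mu)=\lim_k-\frac1k\sum_{|w|=k}\mu[w]\ln\nu[w]$. A quotient with infinite denominator is read as $0$ throughout.

We improve \eqref{FLM} in three ways. We drop the full shift and the Gibbs property, we allow the orbit measures to oscillate and to lose mass, and we pass from dimension to Hausdorff measure.

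Let $\mathcal A^*$ be the set of nonempty admissible words and write $x|_n=x_1\cdots x_n$. Let $\mathcal R$ be the set of \emph{recurrent} points, those in which some symbol occurs infinitely often. Give each cylinder $[w]$ a size $r(w)\in(0,1]$, nonincreasing under extension of $w$, such that $r(x|_n)\to0$ for $x\in\mathcal R$. Billingsley's choice is $r(w)=\nu[w]$. A \emph{gauge} is a continuous nondecreasing function $g:(0,\infty)\to(0,\infty)$ with $g(0+)=0$. The Hausdorff measure $\Hd^g$ is defined by covers with cylinders, $[w]$ costing $g(r(w))$. On $\mathcal R$ it is the Hausdorff measure of the ultrametric given by the size of the longest common prefix. We write $\Hd^s$ when $g(t)=t^s$, and $\dim$ for the associated dimension.

Let $\var_n\psi=\sup\{|\psi(x)-\psi(y)|:x|_n=y|_n\}$ and $S_n\psi=\sum_{i<n}\psi\circ T^i$. Our standing hypothesis is the following.
\begin{itemize}
\item[(H)] There is a function $\psi:X\to\mathbb R$, bounded below, with $\var_2\psi<\infty$ and $\var_n\psi\to0$, such that for each pair of symbols $a,b$
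$$E_n(a,b):=\sup\big\{|\ln r(x|_{n+1})+S_n\psi(x)|:x_1=a,\ x_{n+1}=b\big\}=o(n).$$
\end{itemize}
No uniformity in $a,b$ is required. We speak of \emph{bounded distortion} if $\sup_nE_n(a,b)<\infty$ for each pair. Put $\chi(\mu)=\int\psi\dd\mu$, let $P(s)$ be the Gurevich pressure of $-s\psi$, and set
$$s_\infty=\inf\{s\ge0:P(s)<\infty\},\qquad s_0=\inf\{s\ge0:P(s)\le0\}.$$

\begin{theorem}\label{generic}
Assume {\rm(H)}. For every $\mu\in\M(X,T)$ with $\chi(\mu)>0$,
$$\dim G_\mu=\max\Big\{s_\infty,\frac{h_\mu}{\chi(\mu)}\Big\}.$$
\end{theorem}

Here are two examples, both with bounded distortion. For a Gibbs measure on the full shift we have $s_\infty=\alpha_\nu$ and $\chi(\mu)=h(\nu|\mu)>0$, which gives \eqref{FLM}. Next, let $\nu$ be \emph{any} irreducible Markov measure on $\N$ with positive initial distribution, and take $\psi(x)=-\ln p_{x_1x_2}$. Then $\chi(\mu)>0$ for every $\mu$, because an infinite irreducible chain has no closed class on which all transitions are deterministic.

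In the second example \eqref{FLM} can fail. Split $\N$ into blocks $L_k$ of $k$ symbols, and put $\nu[j]=2^{-k-1}$ and $p_{ij}=\frac12\nu[j]+\frac1{2k}1_{L_k}(i)$ for $j\in L_k$. This chain is stationary and $\alpha_\nu=0$. The uniform Bernoulli measure on $L_k$ gives $P(s)\ge\ln k-s\ln 2k$, so $s_\infty=1$. Thus every $G_\mu$ has dimension $1$, whereas \eqref{FLM} predicts $0$ for a fixed point.

To allow escape of mass, identify a measure with the vector $(\mu[w])_w\in[0,1]^{\mathcal A^*}$. Metrize this cube by $d^*(p,q)=\sum_wa_w|p(w)-q(w)|$, where $a_w>0$ and $\sum a_w=1$. Let $\K$ be the closure of $\M(X,T)$. It is compact and convex, and its elements need not be measures. For a recurrent point, the limit set of $(\Delta_{x,n})_n$ is a continuum in $\K$, that is, a nonempty compact connected subset (Lemma \ref{limits}). The \emph{saturated set} of a continuum $K\subset\K$ is
$$G_K=\{x\in\mathcal R:\text{the limit set of }(\Delta_{x,n})_n\text{ is }K\}.$$
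We have $G_{\{\mu\}}=G_\mu$, since convergence on cylinders to a probability measure is the same as weak convergence. For $p\in\K$ and $s\ge0$ define
$$F_s(p)=\lim_{\epsilon\to0}\ \sup\{h_\lambda-s\chi(\lambda):\lambda\in\M(X,T),\ \chi(\lambda)<\infty,\ d^*(\lambda,p)<\epsilon\}.$$
The \emph{pressure at infinity} is $P_\infty(s)=F_s(0)$, or $-\infty$ if $0\notin\K$. Our main result is the following.

\begin{theorem}\label{main}
Assume {\rm(H)} and let $K\subset\K$ be a continuum.
\begin{enumerate}
\item[(i)] If $s>0$ and $F_s(p)<0$ for some $p\in K$, then $\Hd^s(G_K)=0$.
\item[(ii)] If $F_s\ge0$ on $K$ and $P(s)>0$, then $G_K$ is not $\sigma$-finite for $\Hd^g$ whenever $\limsup_{t\to0}\ln g(t)/\ln t\le s$.
\item[(iii)] Let $D(K)=\inf\{s\ge0:F_s(p)<0\text{ for some }p\in K\}$. If $D(K)<\infty$, then $\dim G_K=D(K)$. Otherwise $\dim G_K\ge s_0$, with equality under bounded distortion.
\item[(iv)] If $P(s)=\infty$, then $F_s\equiv+\infty$. If $P(s)<\infty$, then $F_s(p)=-\infty$ unless $p=c\mu$ with $0\le c\le1$ and $\mu\in\M(X,T)$. For such $p$ with $\chi(\mu)<\infty$,
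$$F_s(c\mu)=c\,(h_\mu-s\chi(\mu))+(1-c)P_\infty(s),$$
the last term being $0$ if $c=1$. If $\chi(\mu)=\infty$, $c>0$ and $s>s_\infty$, then $F_s(c\mu)=-\infty$.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) determine $\Hd^s(G_K)$ except when $\inf_KF_s=P(s)=0$. In that case the measure can be positive and finite, as $\Hd^1(G_\nu)=1$ shows for a Gibbs measure $\nu$.

In the setting of \cite{FLiM} we can say more. Call a gauge \emph{regular of exponent $s$} if it is doubling and $\ln g(t)/\ln t$ is monotone near $0$ with limit $s$. Examples are $t^s(\ln\frac1t)^a(\ln\ln\frac1t)^b$ with $s>0$.

\begin{theorem}\label{gibbs}
Let $X=\N^\N$ and $r(w)=\nu[w]$, where $\nu$ is the Gibbs measure of a potential with summable variations. Let $\mu\in\M(X,T)$ with $\mu\ne\nu$, and let $g$ be regular of exponent $s$. Then $\Hd^g(G_\mu)=0$ if
\begin{equation}\label{test}
\sum_{n\ge1}\max\{g(\nu[n]),\nu[n]^s\}<\infty\quad\text{and}\quad
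\lim_{k\to\infty}\frac1k\sum_{|w|=k}\mu[w]\ln\frac{\nu[w]^s}{\mu[w]}<0.
\end{equation}
Otherwise $G_\mu$ is not $\sigma$-finite for $\Hd^g$. The limit exists whenever the series converges, and it then equals $h_\mu-s\,h(\nu|\mu)$ if $h(\nu|\mu)<\infty$.
\end{theorem}

For instance, let $\nu$ be Bernoulli with $\nu[n]\asymp n^{-2}(\ln n)^{-4}$, let $\mu=\delta_{1^\infty}$, and let $g(t)=t^{1/2}(\ln\frac1t)^a$. Then $\dim_\nu G_\mu=\frac12$, and $\Hd^g(G_\mu)$ is zero for $a<1$ and infinite for $a\ge1$. The monotonicity assumption on $g$ cannot be dropped (Remark \ref{sharp}).

The proofs rest on identifying $F_s(p)$ with the growth rate of a weighted count of loops whose orbit measures are close to $p$. Loops concatenate freely, so $F_s$ is concave. Concavity produces both the universal lower bound $s_\infty$ and the surplus needed for infinite measure. It also lets us cover $G_K$ at return times only, even if the relevant limit point is approached in the middle of long excursions.

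The study of the size of $G_\mu$ goes back to Bowen \cite{Bowen}. For finite alphabets, Billingsley dimensions of generic and saturated sets were found by Cajar \cite{Cajar} and Olivier \cite{Olivier}; see also Pfister and Sullivan \cite{PS}. Our gluing along chains in $K$ is the classical one from this line of work. Ma and Wen \cite{MW} proved a zero-infinity law for finite alphabets, in which only the exponent of the gauge matters. The idea of approaching $\mu$ through measures of larger dimension comes from that setting. For infinite alphabets, universal lower bounds appear in \cite{FLM,FJLR,FLiM}, and inserting large digits at square positions is a device used in \cite{FLiM}.

The closest later work is that of Rush \cite{Rush}. For uniformly expanding, mixing Markov interval maps, he expresses the dimension of sets of convergent Birkhoff averages as a limit of suprema of $h/\chi$. He evaluates it when the derivative tends to infinity or to a constant along the branches. Velozo \cite{Velozo}, building on \cite{IV,ITV}, proved a semicontinuity theorem which gives the formula in Theorem \ref{main}(iv) for $s>s_\infty$. For Rush's maps, Theorem \ref{generic} can be obtained by combining these two papers. Related large deviation bounds are in \cite{Takahasi,IRV}, and generic points for maps with neutral fixed points are studied in \cite{CG}. As far as we know, the treatment of general saturated sets, the formula under (H) alone, and the statements about Hausdorff measure are new. We prove (iv) directly, by the test function method of Donsker and Varadhan \cite{DV}, because we also need it at $s=s_\infty$.

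Theorems \ref{generic} and \ref{main} transfer to Markov interval maps with the Euclidean metric (Theorem \ref{interval}). For continued fractions no condition on the gauge is needed.

\begin{theorem}\label{gauss}
Let $\ell$ be an invariant probability measure of the Gauss map on the irrationals, other than the Gauss measure. Let $\mathcal G_\ell$ be its set of generic points, and put
$$D=\max\Big\{\frac12,\frac{h_\ell}{-2\int\ln x\dd\ell}\Big\}.$$
For every gauge $g$, the Euclidean Hausdorff measure $\Hd^g(\mathcal G_\ell)$ is infinite if $\limsup_{t\to0}\ln g(t)/\ln t\le D$, and zero otherwise. The packing dimension of $\mathcal G_\ell$ is $D$.
\end{theorem}

Section 2 introduces loops and the local pressure, which is computed in Section 3. Sections 4 and 5 contain the lower and upper bounds and complete the proofs of Theorems \ref{generic} and \ref{main}. Theorem \ref{gibbs} is proved in Section 6, and interval maps are treated in Section 7.

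\section{Preliminaries}

In this section and the next, a \emph{potential} is a function $\phi$, bounded above, with $\var_2\phi<\infty$ and $\var_n\phi\to0$. A \emph{test function} is a finite sum $f=\sum c_w1_{[w]}$, and we write $p(f)=\sum c_wp(w)$. The maps $p\mapsto p(f)$ are exactly the continuous linear functionals on $\mathbb R^{\mathcal A^*}$.

\subsection{Loops}
A \emph{loop} is a word $w$ such that $w_1=1$ and $w1$ is admissible. For a loop of length $n$, put $\phi(w)=S_n\phi(w^\infty)$ and $\Delta_w=\Delta_{w^\infty,n}$. Applying (H) to $w^\infty$ and using $r\le1$ gives $\psi(w)\ge0$. Let
$$V_n=\sum_{i=2}^{n+1}\var_i\phi,\qquad \eta_n=\sup_{x|_n=y|_n}d^*(\Delta_{x,n},\Delta_{y,n}).$$
Then $V_n=o(n)$. Also $\eta_n\to0$, because the two frequencies of a word $u$ differ by at most $|u|/n$. We use two operations repeatedly.

\emph{Concatenation.} If $x$ begins with $w^1\cdots w^k1$, where the $w^i$ are loops of lengths $n_i$ and $n=\sum n_i$, then
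\begin{equation}\label{concat}
\Big|S_n\phi(x)-\sum_i\phi(w^i)\Big|\le\sum_iV_{n_i},\qquad
d^*\Big(\Delta_{x,n},\sum_i\frac{n_i}n\Delta_{w^i}\Big)\le\sum_i\frac{n_i}n\eta_{n_i}.
\end{equation}

\emph{Closing.} Given symbols $a,b$, fix words $u,v$ with $u_1=1$ and $v_1=b$ such that $ua$ and $v1$ are admissible. If $x_1=a$ and $x_{n+1}=b$, then $\hat w=u\,x|_n\,v$ is a loop which determines $x|_n$. Uniformly in such $x$,
\begin{equation}\label{close}
|\hat w|=n+O(1),\qquad \phi(\hat w)=S_n\phi(x)+o(n),\qquad d^*(\Delta_{\hat w},\Delta_{x,n})=o(1).
\end{equation}
Here we used that $\phi$ is bounded on each $2$-cylinder.

\subsection{Limit points of orbit measures}
A \emph{return limit} of $x$ is a limit of $\Delta_{x,n_k}$ along a sequence $n_k\to\infty$ for which $x_{n_k+1}$ is constant.

\begin{lemma}\label{limits}
The measures $\Delta_w$ of loops are dense in $\K$. If $x\in\mathcal R$, the limit set of $(\Delta_{x,n})$ is a continuum in $\K$, and it lies in the closed convex hull of the return limits of $x$.
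\end{lemma}

\begin{proof}
Let $\Delta_{x,n_k}\to p$, and let $N$ be so large that some symbol $\le N$ recurs in $x$. Let $n_k^-\le n_k<n_k^+$ be consecutive elements of $\{n:x_{n+1}\le N\}$. Along a subsequence, $\Delta_{x,n_k^\pm}$ converge to return limits $p^\pm$. Write $1/n_k=t_k/n_k^-+(1-t_k)/n_k^+$ with $t_k\in[0,1]$, and assume $t_k\to t$. If $w_1\le N$, the counts $n\Delta_{x,n}[w]$ at $n=n_k^-,n_k,n_k^+$ differ by at most one. Hence
$$p(w)=tp^-(w)+(1-t)p^+(w)\qquad(w_1\le N).$$
Letting $N\to\infty$ proves the last assertion. The limit set is connected because $d^*(\Delta_{x,n},\Delta_{x,n+1})\to0$ in a compact space.

Let $\K'$ be the closure of the set of all $\Delta_w$. It is convex, by \eqref{concat} applied to high powers of two loops. It contains all return limits, by \eqref{close}. So it contains the limit sets of recurrent points, hence all ergodic measures, hence $\M(X,T)$ by the ergodic decomposition. Thus $\K'=\K$.
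\end{proof}

\subsection{The local pressure}
Let $Z_n(\phi)$ be the sum of $e^{\phi(w)}$ over the loops of length $n$. Let $Z_n(\phi,p,\epsilon)$ be the same sum restricted to $d^*(\Delta_w,p)<\epsilon$. The Gurevich pressure and the \emph{local pressure} are
$$P(\phi)=\limsup_n\frac1n\ln Z_n(\phi),\qquad F(\phi,p)=\lim_{\epsilon\to0}\limsup_n\frac1n\ln Z_n(\phi,p,\epsilon).$$

\begin{proposition}\label{basic}
\leavevmode
\begin{enumerate}
\item[(a)] $F(\phi,\cdot)$ is upper semicontinuous on $\K$, with maximum $P(\phi)$.
\item[(b)] $F(\phi+f,p)=F(\phi,p)+p(f)$ for every test function $f$.
\item[(c)] If $F(\phi,p)>c$, $F(\phi,p')>c'$ and $0<t<1$, then
$$F(\phi,tp+(1-t)p')\ge tc+(1-t)c'.$$
\item[(d)] If $P(\phi)=\infty$, then $F(\phi,\cdot)\equiv+\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Semicontinuity and (b) follow from the definition. Covering $\K$ by finitely many small balls shows that the maximum is $P(\phi)$.

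For (c), fix $\epsilon>0$ and take large $n,n'$ with $Z_n(\phi,p,\epsilon)>e^{cn}$ and $Z_{n'}(\phi,p',\epsilon)>e^{c'n'}$. Concatenate $k$ loops from the first family and $k'$ from the second, where $k,k'\to\infty$ and $kn/(kn+k'n')\to t$. By \eqref{concat}, the resulting loops are eventually within $3\epsilon$ of $tp+(1-t)p'$, and their total weight has growth rate at least $tc+(1-t)c'-\epsilon$.

For (d), part (a) gives $q$ with $F(\phi,q)=\infty$. For a loop $w$ we have $F(\phi,\Delta_w)\ge\phi(w)/|w|>-\infty$, so (c) gives $F(\phi,t\Delta_w+(1-t)q)=\infty$. These points are dense in $\K$, and semicontinuity finishes the proof.
\end{proof}

When $P(\phi)<\infty$, the function $F(\phi,\cdot)$ is therefore concave. By the Hahn--Banach theorem it is the infimum of its majorants of the form $q\mapsto c+q(f)$, with $f$ a test function.

\begin{proposition}\label{envelope}
If $\mu\in\M(X,T)$ and $\int\phi\dd\mu>-\infty$, then $F(\phi,\mu)\ge h_\mu+\int\phi\dd\mu$. Moreover, $F(\phi,p)$ is the upper limit of $h_\lambda+\int\phi\dd\lambda$ as $\lambda\to p$ through invariant measures using finitely many symbols. In particular $F_s=F(-s\psi,\cdot)$, and $F_s$ is nonincreasing in $s$.
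\end{proposition}

\begin{proof}
Let $\mu$ be ergodic and choose $b$ with $\mu[b]>0$. Let $\xi$ be the finite partition given by $\min(x_1,N)$. For infinitely many $n$ we have $\mu([b]\cap T^{-n}[b])>\mu[b]^2/2$. By the theorems of Birkhoff and Shannon--McMillan--Breiman, for large such $n$ a subset of measure at least $\mu[b]^2/4$ consists of points with
$$d^*(\Delta_{x,n},\mu)<\epsilon,\qquad S_n\phi(x)>n\Big(\int\phi\dd\mu-\epsilon\Big),\qquad \mu[x|_n]<e^{-n(h_\mu(\xi)-\epsilon)}.$$
This subset meets at least $\frac14\mu[b]^2e^{n(h_\mu(\xi)-\epsilon)}$ cylinders of length $n$. Close these words, and let $\epsilon\to0$ and $N\to\infty$. This proves the inequality for ergodic $\mu$. For general $\mu$ we may assume $P(\phi)<\infty$. Integrate each affine majorant of $F(\phi,\cdot)$ over the ergodic decomposition, and use that $h_\mu$ is the integral of the entropies of the components.

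By semicontinuity, the upper limit in the statement is at most $F(\phi,p)$. Conversely, let $W$ be a finite set of loops of length $n$ within $\epsilon$ of $p$, and put $Z=\sum_We^{\phi(w)}$. Give $W^\N$ the Bernoulli measure with weights $e^{\phi(w)}/Z$, and let $\lambda$ be the average of its first $n$ shifts. By \eqref{concat}, $d^*(\lambda,p)\le\epsilon+\eta_n$ and $h_\lambda+\int\phi\dd\lambda\ge(\ln Z-V_n)/n$. This gives the reverse inequality. Monotonicity in $s$ follows from $\psi(w)\ge0$.
\end{proof}

\section{The computation of the local pressure}

We set $F(\phi,0)=-\infty$ if $0\notin\K$.

\begin{proposition}\label{formula}
Let $P(\phi)<\infty$ and $p\in\K$. If $F(\phi,p)>-\infty$, then $p=c\mu$ with $0\le c\le1$ and $\mu\in\M(X,T)$. If $p=c\mu$ and $\int\phi\dd\mu>-\infty$, then
\begin{equation}\label{eqF}
F(\phi,c\mu)=c\Big(h_\mu+\int\phi\dd\mu\Big)+(1-c)F(\phi,0).
\end{equation}
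\end{proposition}

\begin{proof}
\emph{Step 1: a relative entropy bound.}
Suppose that $\phi$ depends only on $k+1$ coordinates, and fix $\theta>P(\phi)$. If $u$ is a word of length $k$ and $ub$ is admissible, let $u'$ consist of the last $k$ letters of $ub$, and put $M(u,u')=e^{\phi(x)-\theta}$ for $x\in[ub]$. The other entries of $M$ are zero. Fix a word $o$ of length $k$ beginning with $1$. Since $M^n(o,o)\le e^{-\theta n}Z_n(\phi)$ and $M$ is irreducible, the function $\Gamma(u)=\sum_{n\ge0}M^n(u,o)$ is finite and positive, and $M\Gamma\le\Gamma$. Hence
$$Q(u,b):=M(u,u')\,\Gamma(u')/\Gamma(u)\qquad\text{satisfies}\qquad\sum_bQ(u,b)\le1.$$
For a longer word $u$, define $Q(u,b)$ from its last $k$ letters.

Let $m\ge k$. Let $f$ be a test function depending on $m+1$ coordinates such that $\sum_bQ(u,b)e^{f(ub)}\le1$ whenever $|u|=m$. The sum of $e^{S_n(\phi+f-\theta)}$ over the $n$-periodic points of a fixed $m$-cylinder is a diagonal entry of a power of a substochastic matrix, so it is at most $1$. In \eqref{close} the connecting word may be chosen to begin with a fixed loop of length at least $m$. It follows that $P(\phi+f)\le\theta$, and so $F(\phi,p)\le\theta-p(f)$.

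Take $N\in\N$ and a finite set $S$ of words $u$ of length $m$ with $p(u)>0$. Lump the symbols $b>N$ into one symbol $*$, and put
$$p(u*)=p(u)-\sum_{b\le N}p(ub),\qquad Q(u,*)=\sum_{b>N}Q(u,b).$$
On each nonempty cell $[ub]$ with $u\in S$ and $b\in\{1,\dots,N,*\}$, define
$$e^f=(1-\epsilon)\frac{p(ub)}{p(u)Q(u,b)}+\epsilon,$$
and let $f=0$ elsewhere. This $f$ satisfies the condition above. Letting $\epsilon\to0$ gives
\begin{equation}\label{DV}
F(\phi,p)\le\theta-\sum_{u\in S}\ \sum_{b\in\{1,\dots,N,*\}}p(ub)\ln\frac{p(ub)}{p(u)Q(u,b)}.
\end{equation}
Each term of the inner sum is at least $p(ub)-p(u)Q(u,b)$. In particular each inner sum is nonnegative.

\emph{Step 2: $p$ is a measure.}
A general potential $\phi$ is within $\var_{k+1}\phi$ of one depending on $k+1$ coordinates, and the replacement changes $F$ and $P$ by at most that amount. Take $k=1$, and suppose that $p(u)>\sum_bp(ub)$ for some word $u$. Apply \eqref{DV} with $S=\{u\}$ and $N\to\infty$. Then $p(u*)$ stays away from $0$, while $Q(u,*)\to0$, and the other terms add up to at least $-1$. So $F(\phi,p)=-\infty$.

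Thus $F(\phi,p)>-\infty$ forces $p(u)=\sum_bp(ub)$ for all $u$, and $p$ is a measure on $X$ of mass at most $1$. Fatou's lemma gives $p\circ T^{-1}\le p$. The two masses agree, so $p$ is invariant.

\emph{Step 3: an upper bound.} We claim that
\begin{equation}\label{upper}
F(\phi,c\mu)\le c\Big(h_\mu+\int\phi\dd\mu\Big)+(1-c)P(\phi).
\end{equation}
We may assume that $c>0$ and, by uniform approximation, that $\phi$ depends on $k+1$ coordinates. Regard $Q$ and $\Gamma$ as functions on $X$, and put $v=\ln\Gamma$. Then
$$\ln Q=\phi-\theta+v\circ T-v\le0.$$
So $v\circ T-v$ is bounded above by an integrable function. Truncating $v$ and using monotone convergence shows that $v\circ T-v$ is integrable with integral zero. Hence $-\int\ln Q\dd\mu=\theta-\int\phi\dd\mu$. By Gibbs' inequality, this finite number bounds the conditional entropies $H_m=H_\mu(x_{m+1}\mid x_1,\dots,x_m)$ for $m\ge k$. In \eqref{DV}, let $N\to\infty$ and then let $S$ exhaust the words of length $m$ and positive measure. We obtain
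$$F(\phi,c\mu)\le\theta-c\Big(\theta-\int\phi\dd\mu-H_m\Big).$$
With $y_i=\min(x_i,N)$, we have
$$H_m\le H_\mu(y_{m+1}\mid y_1,\dots,y_m)+H_\mu(x_{k+1}\mid y_{k+1},x_1,\dots,x_k).$$
As $m\to\infty$, the first term tends to the entropy of a factor, which is at most $h_\mu$. The second tends to $0$ as $N\to\infty$, because $H_k<\infty$. Hence $\limsup_mH_m\le h_\mu$, and \eqref{upper} follows on letting $\theta\downarrow P(\phi)$.

\emph{Step 4: conclusion.}
Let $f_N=N1_{\{x_1\le N\}}$. The upper semicontinuous functions $q\mapsto F(\phi,q)-q(f_N)$ decrease to $-\infty$ at every $q\ne0$. By compactness their maxima converge to $F(\phi,0)$, that is,
\begin{equation}\label{Pinf}
P(\phi-f_N)\downarrow F(\phi,0).
\end{equation}
Apply \eqref{upper} to $\phi-f_N$. The terms $c\mu(f_N)$ on the two sides cancel, and \eqref{Pinf} gives ``$\le$'' in \eqref{eqF}. The reverse inequality follows from concavity and Proposition \ref{envelope}.
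\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iv)]
Only the last assertion is not contained in Propositions \ref{basic}(d) and \ref{formula}. Let $p=c\mu$ with $c>0$ and $\chi(\mu)=\infty$, and take $s_\infty<s'<s$. Since $\var_2\psi<\infty$, there are test functions $f\le\psi-\inf\psi$ with $p(f)$ arbitrarily large. For each of them,
$$F_s(p)\le P(s')-(s-s')(p(f)+\inf\psi).$$
So $F_s(p)=-\infty$.
\end{proof}

\section{The lower bound for the Hausdorff measure of $G_K$}

We use the following form of the mass distribution principle.

\begin{lemma}\label{mass}
Let $\m$ be a probability measure on a compact set $Y\subset X$. Suppose that $\m[x|_n]\le\epsilon_n\,g(r(x|_n))$ for all $x\in Y$ and large $n$, where $\epsilon_n\to0$. Then $Y$ is not $\sigma$-finite for $\Hd^g$.
\end{lemma}

\begin{proof}
Only finitely many cylinders of each length meet $Y$, so the small cylinders meeting $Y$ are long. Hence, for every $\epsilon>0$, the outer $\m$-measure of $A\subset Y$ is at most $\epsilon\Hd^g(A)$. Subsets of finite $\Hd^g$-measure are therefore $\m$-null.
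\end{proof}

The next proposition implies Theorem \ref{main}(ii). The extra letter in \eqref{frostman} will be needed for interval maps.

\begin{proposition}\label{lower}
Under the assumptions of Theorem {\rm\ref{main}(ii)}, there are a compact set $Y\subset G_K$, a probability measure $\m$ on $Y$ and numbers $\epsilon_n\to0$ such that, for all $x\in Y$ and large $n$,
\begin{equation}\label{frostman}
\m[x|_n]\le\epsilon_n\,g(r(x|_{n+1})).
\end{equation}
\end{proposition}

\begin{proof}
Since $K$ is a continuum, there is a sequence $(p_j)$ in $K$ with $d^*(p_j,p_{j+1})\to0$ which accumulates at every point of $K$. Choose $q$ with $F_s(q)=P(s)>0$ and put $q_j=(1-\frac1j)p_j+\frac1jq$. By Proposition \ref{basic}(c), there is a decreasing sequence $c_j>0$ with $F_s(q_j)>2c_j$. So we can choose integers $n_j$ and finite sets $W_j$ of loops of length $n_j$, all within $1/j$ of $q_j$, such that
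$$z_j:=\sum_{w\in W_j}e^{-s\psi(w)}\ge e^{2c_jn_j},\qquad sV_{n_j}\le c_jn_j,\qquad \eta_{n_j}\le\frac1j.$$
Here $V_n$ is formed with $\psi$. Let
$$Y=W_1^{k_1}W_2^{k_2}\cdots,\qquad N_j=\sum_{i\le j}k_in_i,$$
with integers $k_j$ to be chosen. Let $\m$ be the product measure giving a block $w\in W_j$ the probability $e^{-s\psi(w)}/z_j$.

Let $x\in Y$ and $N_{j-1}\le n<N_j$, with $j\ge2$. Let $l\ge N_{j-1}$ be the block boundary with $l\le n<l+n_j$. By \eqref{concat},
\begin{equation}\label{m}
-\ln\m[x|_n]\ge-\ln\m[x|_l]\ge sS_l\psi(x)+c_jl.
\end{equation}
Let $B_j\ge1$ bound $|\psi|$ on the $2$-cylinders occurring in the words $w1$ with $w\in W_1\cup\dots\cup W_j$. Put $\gamma_j=c_j/(4B_j)$. By the assumption on $g$, there is $C_j$ such that $-\ln g(t)\le-(s+\gamma_j)\ln t+C_j$ on $(0,1]$. Since $r(x|_{n+1})\ge r(x|_{l+n_j+1})$, hypothesis (H) gives
\begin{align}
-\ln g(r(x|_{n+1}))&\le(s+\gamma_j)\big(S_{l+n_j}\psi(x)+E_{l+n_j}(1,1)\big)+C_j\notag\\
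&\le sS_l\psi(x)+\tfrac14c_jl+e_j(l),\label{g}
\end{align}
where
$$e_j(l)=(s+\gamma_j)\big(B_jn_j+E_{l+n_j}(1,1)\big)+C_j.$$
For each $j$ we have $e_j(l)=o(l)$, and $e_j$ does not depend on the $k_i$.

Now choose $k_1,k_2,\dots$ in turn, so large that for every $j\ge2$
$$N_{j-1}\ge j\max\{N_{j-2},\,n_j,\,2/c_j\},\qquad e_j(l)\le\tfrac14c_jl\quad\text{for all }l\ge N_{j-1}.$$
Then \eqref{m} and \eqref{g} give \eqref{frostman} with $\epsilon_n=e^{-j}$.

It remains to identify the limit set. The first $N_{j-2}$ letters and the last incomplete block make up a fraction at most $2/j$ of $x|_n$. The rest consists of blocks from $W_{j-1}$ and $W_j$. By \eqref{concat},
$$d^*(\Delta_{x,n},p_j)\le d^*(p_{j-1},p_j)+O(1/j).$$
So the limit set of $(\Delta_{x,n})$ is $K$. The symbol $1$ recurs in $x$, and hence $Y\subset G_K$.
\end{proof}

\section{The upper bound for the Hausdorff measure of $G_K$}

\begin{proof}[Proof of Theorem \ref{main}(i)]
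The set $\{F_s\ge0\}$ is closed and convex by Proposition \ref{basic}. If $x\in G_K$, some limit point of $(\Delta_{x,n})$ lies outside this set. By Lemma \ref{limits}, so does some return limit of $x$.

For each $q$ with $F_s(q)<0$, choose $\epsilon_q>0$ such that $Z_n(-s\psi,q,2\epsilon_q)\le e^{-\epsilon_qn}$ for large $n$. Countably many of the open balls $B(q,\epsilon_q)$ cover $\{F_s<0\}$. Hence $G_K$ is covered by countably many sets of the form $\limsup_nA_n$, where
$$A_n=\{x:x_1=a,\ x_{n+1}=b,\ d^*(\Delta_{x,n},q)<\epsilon_q\}.$$
Fix $a,b,q$. For large $n$, closing maps the cylinders $[x|_{n+1}]$ with $x\in A_n$ injectively to loops $\hat w$ within $2\epsilon_q$ of $q$. By (H) and \eqref{close}, $r(x|_{n+1})\le e^{-\psi(\hat w)+o(n)}$. The sum of $r^s$ over these cylinders is thus at most $e^{-\epsilon_qn+o(n)}$. This is summable in $n$, so $\Hd^s(\limsup_nA_n)=0$.
\end{proof}

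\begin{proof}[Proof of Theorem \ref{main}(iii)]
Let $D=D(K)<\infty$. Part (i) gives $\dim G_K\le D$. Let $0<s<s'<D<s''$, and take $p\in K$ with $F_{s''}(p)<0$. Write $s'=ts+(1-t)s''$. If $P(s)\le0$, H\"older's inequality applied to the sums $Z_n$ gives
$$F_{s'}(p)\le tP(s)+(1-t)F_{s''}(p)<0,$$
which contradicts $s'<D$. So $P(s)>0$, and part (ii) gives $\dim G_K\ge s$.

If $D(K)=\infty$, part (ii) applies to every $s<s_0$, so $\dim G_K\ge s_0$. Assume bounded distortion, let $s>s_0$, and put $E=\sup_nE_n(1,1)$. Let $W$ be a finite set of loops for which the cylinders $[w1]$ are disjoint. The $k$-fold concatenations of words of $W$ are distinct loops of length $O(k)$. Their total weight for $-s\psi$ is at least $(e^{-sE}\sum_Wr(w1)^s)^k$. Since $P(s)\le0$, we conclude that
\begin{equation}\label{code}
\sum_{w\in W}r(w1)^s\le e^{sE}.
\end{equation}
Consider the points with $x_1=a$ in which $b$ recurs. Stop each at the first $n\ge1$ with $x_{n+1}=b$ and $r(x|_{n+1})<\epsilon$. This gives a cover by disjoint cylinders. Closing turns them into disjoint cylinders $[\hat w1]$, whose sizes are comparable to the original ones by bounded distortion. By \eqref{code}, this set of points has finite $\Hd^s$-measure. Hence $\dim\mathcal R\le s_0$.
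\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
If $s_\infty=\infty$, then $D(\{\mu\})=s_0=\infty$ and the dimension is infinite. Otherwise, by Theorem \ref{main}(iv), $F_s(\mu)=+\infty$ for $s<s_\infty$. For $s>s_\infty$ it equals $h_\mu-s\chi(\mu)$ if $\chi(\mu)<\infty$, and $-\infty$ if not. So $D(\{\mu\})=\max\{s_\infty,h_\mu/\chi(\mu)\}<\infty$, and Theorem \ref{main}(iii) applies.
\end{proof}

\section{The case of Gibbs measures}

Let $X=\N^\N$, let $\nu$ be the Gibbs measure of $\varphi$, and put $\psi=P(\varphi)-\varphi$. The measure $\nu$ is invariant and ergodic, and for some $C>1$ (see \cite[Sections 2.2 and 4]{FLiM})
\begin{equation}\label{qb}
C^{-1}\le\nu[x|_n]\,e^{S_n\psi(x)}\le C,\qquad C^{-1}\le\frac{\nu[uv]}{\nu[u]\nu[v]}\le C.
\end{equation}
Hence (H) holds with bounded distortion, $\chi(\mu)=h(\nu|\mu)$, and
$$P(s)=\lim_n\frac1n\ln\sum_{|w|=n}\nu[w]^s.$$
This is finite if and only if $\sum_n\nu[n]^s<\infty$, so $s_\infty=\alpha_\nu$. By \eqref{qb}, each of $[w1]$ and $[w2]$ carries a fixed proportion of $\nu[w]$. So $\max_{|w|=n}\nu[w]$ decays exponentially. It follows that $\chi(\mu)>0$ for all $\mu$, and that $P(s)>0$ for $s<1$.

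If $P(s)<\infty$, then \eqref{Pinf} and $e^{-\psi(x)}\le C\nu[x_1]$ give $P_\infty(s)=-\infty$. Theorem \ref{main} therefore extends \eqref{FLM} to all saturated sets:
$$\dim_\nu G_K=\max\Big\{\alpha_\nu,\ \inf_{\mu\in K}\frac{h_\mu}{h(\nu|\mu)}\Big\}\quad\text{if }K\subset\M(X,T),$$
and $\dim_\nu G_K=\alpha_\nu$ otherwise.

\begin{lemma}\label{J}
Suppose that $\sum_n\nu[n]^s<\infty$, and let $\mu\in\M(X,T)$. Put
$$J_k(\mu)=\sum_{|w|=k}\mu[w]\ln\frac{\nu[w]^s}{\mu[w]}.$$
Then $J_k(\mu)/k\to F_s(\mu)$. If $\mu\ne\nu$ and $F_s(\mu)\ge0$, then $s<1$.
\end{lemma}

\begin{proof}
The function $-J_k$ is a relative entropy with respect to a finite measure, so $J_k$ is upper semicontinuous on $\M(X,T)$. If $\lambda$ uses finitely many symbols, then \eqref{qb} gives $k(h_\lambda-s\chi(\lambda))\le J_k(\lambda)+s\ln C$. By Proposition \ref{envelope},
\begin{equation}\label{Jk}
kF_s(\mu)\le J_k(\mu)+s\ln C.
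\end{equation}
Conversely, let $\pi$ be the normalized restriction of $(\mu[w])$ to a finite set $S\subset\N^k$. Let $\lambda$ be the average of the first $k$ shifts of the Bernoulli measure $\pi^\N$. Then
$$k(h_\lambda-s\chi(\lambda))\ge\sum_{w\in S}\pi(w)\ln\frac{\nu[w]^s}{\pi(w)}-s\ln C.$$
As $S\uparrow\N^k$, the sum tends to $J_k(\mu)$, and $\limsup|\lambda[u]-\mu[u]|\le|u|/k$ for each word $u$. Hence $F_s(\mu)\ge\limsup_kJ_k(\mu)/k$.

Finally, suppose that $s\ge1$ and $F_s(\mu)\ge0$. Then $F_1(\mu)\ge0$. By \eqref{Jk} with $s=1$, the relative entropy of $\mu$ with respect to $\nu$ on $k$-cylinders is at most $\ln C$ for every $k$. So $\mu\ll\nu$, and $\mu=\nu$ by ergodicity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gibbs}]
The assertions about the limit follow from Lemma \ref{J} and Theorem \ref{main}(iv). Three cases cover all possibilities.

\emph{Case 1: $F_s(\mu)\ge0$.} This includes the case $\sum_n\nu[n]^s=\infty$, in which $F_s(\mu)=P(s)=\infty$. If that series converges, then $s<1$ by Lemma \ref{J}. Either way $P(s)>0$, and Theorem \ref{main}(ii) applies.

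\emph{Case 2: $\sum_ng(\nu[n])=\infty$.} Fix $z\in G_\mu$. Such a point exists by Proposition \ref{lower}, since $P(0)=\infty$. Every point that agrees with $z$ outside the square positions is also in $G_\mu$. We choose the digits at the square positions at random.

Suppose that the word $u$ of length $k^2-1$ has been chosen. By \eqref{qb} and the doubling property, there is $c_u>0$ such that
$$g(\nu[uav])\ge c_u\,g(\nu[a])$$
for every symbol $a$ and every prefix $v$, possibly empty, of $z_{k^2+1}\cdots z_{(k+1)^2-1}$. Take a finite set $A_u$ with $\sum_{a\in A_u}g(\nu[a])\ge2^k/c_u$. Choose $a\in A_u$ with probability proportional to $g(\nu[a])$. This defines a measure $\m$ on a compact subset of $G_\mu$, with
$$\m[uav]\le2^{-k}c_u\,g(\nu[a])\le2^{-k}g(\nu[uav]).$$
Lemma \ref{mass} applies.

\emph{Case 3: \eqref{test} holds.} Then $s>0$ and $F_s(\mu)<0$. Write $g(t)=t^{s-\theta(t)}$, where $\theta$ is monotone near $0$ and $\theta(0+)=0$. If $\theta\le0$ near $0$, then $g(t)\le t^s$ there, and Theorem \ref{main}(i) applies. So assume that $\theta$ is nonnegative and nondecreasing near $0$. For large $N$ put
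$$\omega_N(a)=1\quad(a\le N),\qquad \omega_N(a)=\nu[a]^{-\theta(\nu[a])}=\frac{g(\nu[a])}{\nu[a]^s}\quad(a>N).$$
A word $w$ of length $n$ satisfies $\nu[w]\ge C^{-n}\prod_i\nu[w_i]$. By invariance $\nu[w]\le\nu[w_i]$, so $\theta(\nu[w])\le\theta(\nu[w_i])$ when $w_i>N$. Also $\theta(\nu[w])\to0$ uniformly as $n\to\infty$. Therefore, for fixed $N$ and uniformly in $w$,
\begin{equation}\label{split}
g(\nu[w])\le e^{o(n)}\,\nu[w]^s\prod_{i=1}^n\omega_N(w_i).
\end{equation}

Since $F_s(\mu)<0$, there is an affine majorant $q\mapsto c+q(f)$ of $F_s$ with $c+\mu(f)=-3\epsilon<0$. By Proposition \ref{basic}, $\Phi=-s\psi-f$ has $P(\Phi)\le c$. Define the submultiplicative weights
$$B(w)=\sup_{[w]}e^{S_{|w|}\Phi},\qquad B_N(w)=B(w)\prod_i\omega_N(w_i).$$
By \eqref{qb}, $B(w)$ is comparable to the weight $e^{\Phi(1w)}$ of the loop $1w$. So there is $k$ with $\sum_{|w|=k}B(w)<e^{k(c+\epsilon)}$. The convergence of the series in \eqref{test} makes $B_N$ summable over the words of each length, and $B_N\downarrow B$. By dominated convergence we can fix $N$ with $\sum_{|w|=k}B_N(w)<e^{k(c+\epsilon)}$. Submultiplicativity gives
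$$\sum_{|w|=n}B_N(w)=O(e^{n(c+\epsilon)}).$$
Every $x\in G_\mu$ satisfies $S_nf(x)\le-n(c+2\epsilon)$ for all large $n$. Whenever this inequality holds, \eqref{qb} and \eqref{split} give
$$g(\nu[x|_n])\le e^{o(n)}e^{-n(c+2\epsilon)}B_N(x|_n).$$
The total cost of these cylinders of length $n$ is at most $e^{-\epsilon n+o(n)}$. This is summable, so $\Hd^g(G_\mu)=0$.
\end{proof}

\begin{remark}\label{sharp}
Theorem \ref{gibbs} fails if $\ln g(t)/\ln t$ is only assumed to converge. Let $\nu$ be a Bernoulli measure having, for each $k\ge2$, a group of $\lfloor k^{-2}e^{4^k/2}\rfloor$ symbols of mass $e^{-4^k}$. Give the remaining mass to the symbol $1$. For $u\ge1$ let
$$g(e^{-u})=e^{-u/2+R(u)},\qquad R(u)=\tfrac14\min\big\{\sqrt u,\ \min_k|u-4^k|\big\}.$$
This gauge is doubling, $\ln g(t)/\ln t\to\frac12$, and \eqref{test} holds with $s=\frac12$ and $\mu=\delta_{1^\infty}$. Put a uniformly random symbol of the $k$th group at position $k^2$, and put $1$ elsewhere. This defines a measure $\m$ on a compact subset of $G_\mu$. For $k^2\le n<(k+1)^2$, the number $u=-\ln\nu[x|_n]$ equals $\frac43 4^k+O(k^2)$. So $\m[x|_n]=e^{-u/2+O(k^2)}$, while $R(u)\ge2^{k-2}$ for large $k$. Lemma \ref{mass} gives $\Hd^g(G_\mu)=\infty$.
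\end{remark}

\section{Applications}

\subsection{Markov interval maps}
Let $I_a\subset[0,1]$, $a\in\N$, be nondegenerate closed intervals with disjoint interiors. Let $\tau_a:I_a\to[0,1]$ be $C^1$ diffeomorphisms onto their images, with $\tau_a(I_a)\supset I_b$ whenever $ab$ is admissible in $X$. Define $I_{aw}=\tau_a^{-1}(I_w)$. We assume that:
\begin{enumerate}
\item $\inf_a\inf_{I_a}|\tau_a'|>0$, and $|I_{x|_n}|\to0$ for every $x\in X$;
\item the supremum over $|w|=n$ of the oscillation of $\ln|\tau_{w_1}'|$ on $I_w$ is finite for $n=2$ and tends to $0$ as $n\to\infty$.
\end{enumerate}
Neutral fixed points are allowed, and the branches need not have big images. Let $\kappa(x)$ be the point of $\bigcap_nI_{x|_n}$. By the mean value theorem, (H) holds with $r(w)=|I_w|$ and $\psi(x)=\ln|\tau_{x_1}'(\kappa(x))|$.

\begin{theorem}\label{interval}
Theorems \ref{generic} and \ref{main} hold for the sets $\kappa(G_\mu)$ and $\kappa(G_K)$, with the Euclidean Hausdorff measures and dimension.
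\end{theorem}

\begin{proof}
A cover by cylinders projects to a cover by intervals of the same sizes, so the upper bounds transfer. It remains to transfer Theorem \ref{main}(ii). Take $Y$ and $\m$ from Proposition \ref{lower}, fix $\epsilon>0$, and let $J$ be an interval of small length $t$. For $x\in Y\cap\kappa^{-1}(J)$, let $w(x)$ be the longest prefix of $x$ with $|I_{w(x)}|\ge t$. These prefixes are uniformly long when $t$ is small, so \eqref{frostman} gives $\m[w(x)]\le\epsilon g(t)$. The maximal cylinders among the $[w(x)]$ correspond to intervals that meet $J$, have length at least $t$, and have disjoint interiors. There are at most three of them. Hence $\m(\kappa^{-1}J)\le3\epsilon g(t)$. As in Lemma \ref{mass}, $\kappa(Y)$ is not $\sigma$-finite for $\Hd^g$.
\end{proof}

\subsection{Gauss transformation}
Here $X=\N^\N$, $\tau_a(y)=1/y-a$ and $\psi=-2\ln\kappa$. The Gauss measure corresponds to the Gibbs measure $\nu$ of $-\psi$, and we have the standard estimates
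$$\nu[w]\asymp|I_w|,\qquad |I_{wa}|\asymp a^{-2}|I_w|.$$
Thus $s_\infty=\frac12$ and $P(\frac12)=\infty$. We identify $\ell$ with a measure on $X$, so that $\mathcal G_\ell=\kappa(G_\ell)$.

\begin{proof}[Proof of Theorem \ref{gauss}]
By Theorem \ref{main}(iv), $F_D(\ell)=\infty$ if $D=\frac12$, and $F_D(\ell)=0$ otherwise. Since $\ell\ne\nu$, Lemma \ref{J} gives $D<1$, so $P(D)>0$. By Theorem \ref{interval}, $\Hd^g(\mathcal G_\ell)=\infty$ whenever $\limsup\ln g(t)/\ln t\le D$.

Now let $s>D$, so that $F_s(\ell)<0$. Choose $\epsilon>0$ with $Z_n(-s\psi,\ell,2\epsilon)\le e^{-\epsilon n}$ for large $n$. The set $G_\ell$ is contained in the union of the sets
$$A_N=\{x:d^*(\Delta_{x,n},\ell)<\epsilon\text{ for all }n\ge N\}.$$
Let $\mathcal W_N$ be the set of all prefixes of points of $A_N$, including the empty word, whose interval is $[0,1]$. If $w\in\mathcal W_N$ is long, the loop $1w$ is within $2\epsilon$ of $\ell$, and $|I_w|\asymp e^{-\psi(1w)}$. The words of any fixed length give a finite sum of $|I_w|^s$, because $s>\frac12$. Hence
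$$\sum_{w\in\mathcal W_N}|I_w|^s<\infty.$$

Fix $t\in(0,1)$, and group the points of $A_N$ according to their longest prefix $w$ with $|I_w|\ge t$. Let $a_0$ be the least $a$ with $|I_{wa}|<t$. The group of $w$ projects into $\bigcup_{a\ge a_0}I_{wa}$, an interval of length $O(|I_w|/a_0)=O(\sqrt{t|I_w|})$. This interval is covered by
$$O\big((|I_w|/t)^{1/2}\big)\le O\big((|I_w|/t)^s\big)$$
intervals of length $t$. Summing over $w$, we cover $\kappa(A_N)$ by $O(t^{-s})$ intervals of length $t$, for every $t$.

So $\kappa(A_N)$ has upper box dimension at most $s$. The packing dimension of $\mathcal G_\ell$ is therefore at most $D$, and it is at least the Hausdorff dimension $D$. Finally, if $\limsup\ln g(t)/\ln t>D$, choose $s$ strictly between these two numbers. Then $\liminf_{t\to0}t^{-s}g(t)=0$, so $\Hd^g(\kappa(A_N))=0$ for every $N$.
\end{proof}

\end{document}
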